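\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\wh}{\widehat}

\title{A Short Proof That Copies of Thompson's Group $F$\\ in $F$ Are Undistorted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson's group $F$ consists of the dyadic piecewise-linear homeomorphisms of the unit
interval. Golan recently proved that $F$ contains no distorted copy of itself, settling a
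question of Guba and Sapir and of Brin. We give a short, elementary proof. Every copy of
$F$ in $F$ is semiconjugate to the standard one by a map which has, up to rescaling, only
finitely many restrictions to standard dyadic intervals. The theorem then follows by
counting carets.
\end{abstract}

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$
that have finitely many breakpoints, all of them dyadic, and have slopes in $2^{\Z}$. Our
general reference is \cite{CFP}.

For nonnegative functions $\alpha,\beta$ on the same set, $\alpha\preceq\beta$ means that
$\alpha\leq C\beta+C$ for some constant $C$, and $\alpha\asymp\beta$ means that
$\alpha\preceq\beta\preceq\alpha$. Up to $\asymp$, the word length $|\cdot|_G$ of a finitely
generated group $G$ does not depend on the finite generating set. A finitely generated
subgroup $H\leq G$ always satisfies $|h|_G\preceq|h|_H$ for $h\in H$. It is called
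\emph{undistorted} if also $|h|_H\preceq|h|_G$.

Many subgroups of $F$ are known to be undistorted. They include the finitely generated
abelian subgroups \cite{GubaSapir}, natural copies of $F^m\times\Z^n$
\cite{Burillo,ClearyTaback} and of $\Z\wr\Z$ \cite{Cleary}, and the finitely generated closed
subgroups \cite{GolanSapir}. Distorted subgroups exist as well \cite{GubaSapir}, and $F$
itself is distorted in some larger groups \cite{BurilloCleary,Wladis}. Problem~6.10(a) of
\cite{Sapir}, due to Guba and Sapir and also raised by Brin, asks whether a subgroup of $F$
isomorphic to $F$ can be distorted. Golan \cite{Golan} showed that it cannot.

\begin{theorem}[Golan]\label{thm:main}
For every injective homomorphism $\rho:F\to F$, the subgroup $\rho(F)$ is undistorted in $F$.
\end{theorem}

The proof in \cite{Golan} rests on two substantial theorems. One is the theorem of Golan and
Sapir that the closure of a finitely generated subgroup of $F$ is finitely generated and
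undistorted \cite{GolanSapir}. The other is a semiconjugacy theorem of Brum, Matte Bon, Rivas
and Triestino \cite[Corollary~4.1.2]{BMRT}. They are combined by mapping the closure of
$\rho(F)$ to a group of homeomorphisms with rational breakpoints, and rescaling that group
into a generalized Thompson group.

The proof given here needs neither theorem and none of these auxiliary groups. Apart from
basic properties of $F$, it quotes only the comparison between word length and number of
carets. We construct a semiconjugacy $p$ by hand (Section~\ref{sec:semi}), show that it has
finitely many local actions (Section~\ref{sec:local}), and deduce that each vertex in the
tree of $\rho(f)$ accounts for boundedly many carets of $f$ (Section~\ref{sec:main}).

Several ideas come from earlier work. From \cite{Golan} we keep the use of a semiconjugacy
and the description of carets as non-admissible intervals. The existence of $p$ is known
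\cite[Section~6]{Golan}, and our construction of it from endpoints of supports is in the
spirit of \cite{BMRT}; see \cite{HSZ} for a related result on copies of $F$ in Thompson's
group $V$. Local actions come from the theory of rational maps of Grigorchuk, Nekrashevych
and Sushchanskii \cite{GNS}. The model for Proposition~\ref{prop:finite} is the theorem of
Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO} that automorphisms of the
Higman--Thompson groups are induced by homeomorphisms with finitely many local actions.

\section{Preliminaries}

\subsection{Thompson's group \texorpdfstring{$F$}{F}}

Maps are composed from right to left. The \emph{support} $\Supp(G)$ of a subgroup $G\leq F$
is the set of points moved by some element of $G$. Let $\cI$ be the set of intervals $[d,e]$
with $d,e$ dyadic and $0<d<e<1$. For $I,J\in\cI$, write $I<J$ if $\max I<\min J$, and let
$F_I$ be the group of elements of $F$ that fix every point outside $I$. The following facts
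are standard; see \cite[Sections~1, 2 and~4]{CFP}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For each $n$, the group $F$ is transitive on increasing $n$-tuples of dyadic
points of $(0,1)$. In particular, the orbit of every point of $(0,1)$ is dense.
\item\label{F2} For $I\in\cI$, the group $F_I$ is isomorphic to $F$, hence nontrivial and
finitely generated, and it lies in the commutator subgroup $F'$.
\item\label{F3} For every dyadic $d\in(0,1)$, some $g_d\in F$ has fixed-point set
$[0,d]\cup\{1\}$. (Conjugate the standard generator with support $(\frac12,1)$.)
\end{enumerate}

\subsection{Dyadic intervals and word length}

We call an interval of the form $U=[k/2^n,(k+1)/2^n]$, with $k\in\Z$ and $n\geq0$,
\emph{standard}. Its length is denoted by $|U|$, and $\varphi_U(t)=(k+t)/2^n$ is the
increasing affine map of $\R$ taking $[0,1]$ to $U$. The map $\varphi_U$ sends standard
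intervals to standard intervals. Two standard intervals whose interiors meet are nested.
The standard intervals contained in $[0,1]$ form a rooted binary tree $\cT$, in which the
children of an interval are its two halves.

An interval $U\in\cT$ is \emph{admissible} for $f\in F$ if $f$ is affine on $U$ and $f(U)$ is
standard. In that case $f\circ\varphi_U=\varphi_{f(U)}$ on $[0,1]$, and all standard
subintervals of $U$ are admissible too. Let $\nu(f)$ be the number of members of $\cT$ that
are not admissible for $f$.

A tree-pair diagram for $f$ amounts to a finite subdivision of $[0,1]$ into admissible
intervals. The carets of its domain tree correspond to the members of $\cT$ that properly
contain an interval of the subdivision. Hence every non-admissible interval is a caret of
every diagram, and $\nu(f)$ is finite. The maximal admissible intervals give a diagram with
no other carets, which is therefore the reduced diagram. Its domain tree $T(f)\subseteq\cT$
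has $\nu(f)$ carets and $2\nu(f)+1$ vertices. By \cite{BCS}, word length is comparable to the
number of carets in the reduced diagram:
\begin{equation}\label{eq:carets}
        |f|_F\asymp\nu(f)\qquad(f\in F).
\end{equation}

A \emph{formula} of a piecewise-linear map $f$ on an interval $I$ is an affine map of $\R$
that agrees with $f$ on a nondegenerate subinterval of $I$. The formulas of elements of $F$
have the form $t\mapsto2^nt+d$ with $n\in\Z$ and $d$ dyadic. Admissibility can be tested one
formula at a time.

\begin{lemma}\label{lem:formula}
Let $f\in F$ and $V\in\cT$. If every formula of $f$ on $V$ maps $V$ onto a standard interval,
then $V$ is admissible for $f$.
\end{lemma}

\begin{proof}
It suffices to show that no dyadic point $x$ in the interior of $V$ is a breakpoint of $f$.
Write $x=\varphi_V(t)$, where $t$ has reduced denominator $2^j$ with $j\geq1$. Let $\alpha$ be
the formula of $f$ immediately to the left or to the right of $x$, and write
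$\alpha(V)=[k/2^n,(k+1)/2^n]$. Then $f(x)=(k+t)/2^n$ has reduced denominator $2^{n+j}$. So
$n$, and with it the slope of $\alpha$, is the same on both sides of $x$.
\end{proof}

\section{The semiconjugacy}\label{sec:semi}

From now on, $\rho:F\to F$ is a fixed injective homomorphism.

\begin{proposition}\label{prop:semi}
There is a continuous monotone surjection $p:[0,1]\to[0,1]$ such that
\begin{equation}\label{eq:semi}
        p\circ\rho(f)=f\circ p\qquad(f\in F).
\end{equation}
\end{proposition}

\begin{proof}
For $I\in\cI$ the group $\rho(F_I)$ is nontrivial, so we may put
\[
        c(I)=\inf\Supp(\rho(F_I))\in[0,1).
\]
Since $fF_If^{-1}=F_{f(I)}$, we have
\begin{equation}\label{eq:c}
        c(f(I))=\rho(f)(c(I))\qquad(f\in F).
\end{equation}
By \ref{F1}, $F$ is transitive on pairs $I<J$. Hence the sign of $c(J)-c(I)$ is the same for
all such pairs.

Suppose that this sign is zero. Any two members of $\cI$ lie to the left of a third, so $c$
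has a constant value $a$, and $\rho(F)$ fixes $a$ by \eqref{eq:c}. The right-hand slope of
$\rho(f)$ at $a$ then defines a homomorphism from $F$ to an abelian group. By \ref{F2}, this
homomorphism is trivial on $F_I$ for any $I\in\cI$. So each of finitely many generators of
$\rho(F_I)$ is the identity on a right neighborhood of $a$. This contradicts $c(I)=a$.

Thus the sign is positive or negative. Define, respectively,
\[
        p(t)=\sup\{\min I: c(I)<t\}
        \qquad\text{or}\qquad
        p(t)=\sup\{\min I: c(I)>t\},
\]
where $I$ ranges over $\cI$ and $\sup\emptyset=0$. The map $p$ is monotone, and \eqref{eq:c}
gives \eqref{eq:semi}. For $t=c(J)$, the condition on $I$ holds whenever $I<J$ and fails
whenever $I>J$, so $0<p(t)<1$. By \eqref{eq:semi} and \ref{F1}, the image of $p$ is therefore
dense in $[0,1]$. A monotone self-map of $[0,1]$ with dense image is continuous and onto.
\end{proof}

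\section{Local actions of the semiconjugacy}\label{sec:local}

Fix $p$ as in Proposition~\ref{prop:semi}, and let $\cU$ be the set of intervals $U\in\cT$ on
which $p$ is not constant. For $U\in\cU$, let $\wh U$ be the smallest member of $\cT$
containing the interval $p(U)$. The \emph{local action} of $p$ at $U$ is the rescaled
restriction
\[
        p_U=\varphi_{\wh U}^{-1}\circ p\circ\varphi_U:[0,1]\longrightarrow[0,1].
\]
If $U\in\cU$ is admissible for $\rho(f)$ and $W=\rho(f)(U)$, then \eqref{eq:semi} gives
$p(W)=f(p(U))$, so that $W\in\cU$. It also gives $p\circ\varphi_W=f\circ p\circ\varphi_U$ on
$[0,1]$, that is,
\begin{equation}\label{eq:transport}
        p_W=\bigl(\varphi_{\wh W}^{-1}\circ f\circ\varphi_{\wh U}\bigr)\circ p_U.
\end{equation}

\subsection{Finiteness}

\begin{proposition}\label{prop:finite}
The set $\{p_U:U\in\cU\}$ is finite.
\end{proposition}

\begin{proof}
For each of the eight intervals $Q\in\cT$ of length $\frac18$, choose $s_Q\in F$ mapping $Q$
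affinely onto a standard interval of length $\frac14$. For the target one can take
$[0,\frac14]$ if $0\in Q$, $[\frac34,1]$ if $1\in Q$, and $[\frac14,\frac12]$ otherwise. For
$d\in\{\frac18,\frac28,\ldots,\frac78\}$, choose $g_d$ as in \ref{F3}. Let $\cE\subseteq\cT$ be
the finite set of intervals that are non-admissible for at least one of the fifteen elements
$\rho(s_Q)$, $\rho(g_d)$.

Among all intervals in $\cU$ with a given local action, choose $U$ with $|\wh U|$ maximal.
It is enough to show that $U\in\cE$. Suppose that $U\notin\cE$.

We first claim that none of the seven points $d$ lies in the interior of $p(U)$. Suppose that
$d$ does, and let $y<d$ be an interior point of $p(U)$. The fiber $p^{-1}(y)$ is a point or a
closed interval, and it is contained in $U$. Since $g_d(y)=y$, the increasing map $\rho(g_d)$
preserves this fiber, and so fixes its least point. Two choices of $y$ give two fixed points
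of $\rho(g_d)$ in $U$. But $\rho(g_d)$ is affine on $U$, so it is the identity on $U$. By
\eqref{eq:semi}, $g_d$ is the identity on $p(U)$, which is absurd because $p(U)$ meets
$(d,1)$.

By the claim, $\wh U$ is contained in some $Q$. Put $s=s_Q$ and $W=\rho(s)(U)$, and recall
that $U$ is admissible for $\rho(s)$. As $\wh U$ is admissible for $s$, the interval
$s(\wh U)$ is standard. It contains $p(W)=s(p(U))$, and neither of its halves does, because
neither half of $\wh U$ contains $p(U)$. Hence $\wh W=s(\wh U)$, and so
$s\circ\varphi_{\wh U}=\varphi_{\wh W}$ on $[0,1]$. Now \eqref{eq:transport} gives $p_W=p_U$,
while $|\wh W|=2|\wh U|$. This contradicts the choice of $U$.
\end{proof}

\subsection{Two uniform bounds}

\begin{lemma}\label{lem:uniform}
There is an integer $m\geq1$ such that the following hold for all $U\in\cU$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U'\in\cU$ is a half of $U$, then $|\wh{U'}|\geq2^{-m}|\wh U|$.
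\item Let $f\in F$ be such that $U$ is admissible for $\rho(f)$, and let $V\subseteq\wh U$ be
a standard interval with $|V|\leq2^{-m}|\wh U|$. Then every formula of $f$ on $p(U)$ maps $V$
onto a standard interval.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each assertion holds for all sufficiently large $m$.

(a) The ratio $|\wh{U'}|/|\wh U|$ is at least $|p(U')|/|\wh U|$. The latter number is
positive and is the length of $p_U([0,\frac12])$ or of $p_U([\frac12,1])$. By
Proposition~\ref{prop:finite}, it takes only finitely many values.

(b) Put $W=\rho(f)(U)$. By \eqref{eq:transport}, the restriction of
$\varphi_{\wh W}^{-1}\circ f\circ\varphi_{\wh U}$ to the image of $p_U$ is determined by the
pair $(p_U,p_W)$. Therefore only finitely many such restrictions occur as $f$ and $U$ vary.
Together they have finitely many formulas, each of the form $\beta(t)=2^nt+d$ with $n\in\Z$
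and $d$ dyadic. Take $m$ so large that $m\geq n$ and $2^{m-n}d\in\Z$ for all of them. Then
each $\beta$ maps every standard interval of length at most $2^{-m}$ onto a standard interval.

A formula of $f$ on $p(U)$ equals $\varphi_{\wh W}\circ\beta\circ\varphi_{\wh U}^{-1}$ for one
of these $\beta$. Since $\varphi_{\wh U}^{-1}(V)$ is standard of length at most $2^{-m}$, the
assertion follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $m$ be given by Lemma~\ref{lem:uniform}. Let $f\in F$, and put $T=T(\rho(f))$. We claim
that if $V\in\cT$ is not admissible for $f$, then some vertex $U\in\cU$ of $T$ satisfies
\begin{equation}\label{eq:charge}
        V\subseteq\wh U
        \qquad\text{and}\qquad
        |V|>2^{-m}|\wh U|.
\end{equation}

By Lemma~\ref{lem:formula}, $f$ agrees on a nondegenerate interval $P\subseteq V$ with an
affine map $\alpha$ for which $\alpha(V)$ is not standard. The images under $p$ of the leaves
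of $T$ are finitely many intervals covering $[0,1]$. After shrinking $P$, we may therefore
assume that $P\subseteq p(L)$ for some leaf $L$.

Every vertex $U$ on the path from the root of $T$ to $L$ belongs to $\cU$. Moreover, $\wh U$
and $V$ are nested, since both contain $P$. At the root we have $\wh U=[0,1]\supseteq V$. Let
$U$ be the last vertex on the path with $V\subseteq\wh U$.

If $U=L$, then $U$ is admissible for $\rho(f)$, and $\alpha$ is a formula of $f$ on $p(U)$.
Since $\alpha(V)$ is not standard, Lemma~\ref{lem:uniform}(b) forces $|V|>2^{-m}|\wh U|$. If
$U\neq L$, then the next vertex $U'$ on the path has $\wh{U'}\subsetneq V$, and
Lemma~\ref{lem:uniform}(a) gives $|V|>|\wh{U'}|\geq2^{-m}|\wh U|$. This proves the claim.

For a given $U$, fewer than $2^m$ standard intervals $V$ satisfy \eqref{eq:charge}. As $T$
has $2\nu(\rho(f))+1$ vertices, we obtain
\[
        \nu(f)\leq2^m\bigl(2\nu(\rho(f))+1\bigr)\qquad(f\in F).
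\]
Since $\rho$ is an isomorphism onto its image, this inequality and \eqref{eq:carets} yield
\[
        |\rho(f)|_{\rho(F)}\asymp|f|_F\asymp\nu(f)\preceq\nu(\rho(f))\asymp|\rho(f)|_F.
\]
Hence $\rho(F)$ is undistorted in $F$. \qed

\end{document}
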